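\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{All branch-point twist field form factors\\ of the thermally perturbed tricritical Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the form factor equations of the branch-point twist field in the paramagnetic phase of the $E_7$ theory, for any number and species of particles and any replica index $n$. Each form factor is a product of minimal form factors and the Hilbert series of a quiver variety, given by an explicit contour integral. We prove the monodromy, residue and cluster equations, including the residue equations at higher-order poles. The same formula holds in the $E_8$ theory. At $n=1$ it reduces to the identity, and its first derivative there solves the bootstrap for the trace of the stress tensor. We obtain the $E_7$ one-particle form factors in closed form, and with them the amplitudes of the R\'enyi entropy oscillations after a small mass quench.
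\end{abstract}

\tableofcontents

\section{Introduction}

R\'enyi entropies of a $1+1$ dimensional quantum field theory are correlation functions of branch-point twist fields. In an integrable model these can be expanded in form factors, which obey a known set of bootstrap equations~\cite{CCD}. The same matrix elements control the entanglement after a quantum quench~\cite{CLSV,DDS}.

Solutions for arbitrary particle number are rare. They are known in the Ising model~\cite{CD} and, through angular quantization, in the sinh-Gordon model~\cite{HCC}; see also~\cite{CL} for higher-particle solutions in two further models without bound states. In the exceptional theories the equations have been solved one form factor at a time. One- and two-particle results for $E_8$ were found in~\cite{CA,CLSV}. For $E_7$, the thermal perturbation of the tricritical Ising point, Kir\'aly and Lencs\'es~\cite{KL} determined numerically the four one-particle form factors and five two-particle ones, for $n=2,3,4$ and $n\to1$, and tested them on the Blume--Capel chain.

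The picture is incomplete even for ordinary local fields. Their low form factors were computed in~\cite{DM,AMV}. The Bullough--Dodd model gives a formula for any number of copies of the lightest breather~\cite{BD}, but other species must be extracted from it by repeated fusion, and the odd particles of $E_7$ are not reached. A recent $E_8$ computation~\cite{HSZ} proceeds recursively up to eight lightest particles and their fusions.

Here we give one formula for all species. It was suggested by Lukyanov's construction of affine Toda form factors from deformed $W$-currents~\cite{Luk} and by the description of such currents through quiver varieties~\cite{qq}, although the proofs use neither. Two other known ideas enter. Fusing rules and pole orders are encoded in the representation theory of quantum affine algebras and in graded quiver varieties~\cite{CP,KS,Fuj}. Residues of a Higgs branch Hilbert series are Hilbert series of a smaller theory~\cite{Higgs}. To our knowledge, these series have not been related to form factors before.

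\paragraph{Summary of results}
The main result is eq.~\eqref{eq:main}. We prove that it satisfies all the twist field equations of the $E_7$ and $E_8$ theories for every real $n>1$. We also prove that it vanishes at $n=1$ for every non-empty state, and that eq.~\eqref{eq:theta} solves the bootstrap of the trace of the stress tensor. Eq.~\eqref{eq:oneparticle} replaces the numerical one-particle values of~\cite{KL} by expressions valid for all $n$. As usual in the bootstrap, a solution is identified with an operator by its properties. Ours clusters, reduces to the identity at $n=1$, and extends the solution selected in~\cite{KL} by the $\Delta$-theorem. We do not prove a general uniqueness theorem.

\paragraph{Outline of the paper}
Section~\ref{sec:model} collects the scattering data and the equations. Section~\ref{sec:solution} states the solution, verifies it and treats the limit $n\to1$. Section~\ref{sec:E7} contains explicit $E_7$ results. Two technical derivations are given in the appendices.

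\section{The $E_7$ and $E_8$ theories and their twist fields}\label{sec:model}

\subsection{Spectrum and $S$-matrix}

The particles are self-conjugate and correspond to the nodes of the Dynkin diagram. Let $\mathcal I$ be its adjacency matrix and $h$ the Coxeter number, $18$ for $E_7$ and $30$ for $E_8$. The masses are distinct and satisfy $\sum_b\mathcal I_{ab}m_b=2\cos(\pi/h)\,m_a$. With particles labelled by increasing mass, the $E_7$ diagram is the chain $1$--$4$--$6$--$7$--$5$--$2$ with $3$ attached to $7$. The particles $1,3,6$ are odd under spin flip.

Define
\begin{equation}
C(t)=t+t^{-1}-\mathcal I,\qquad C=C(1),\qquad C(t)^{-1}=\sum_{\ell\ge1}\kappa(\ell)\,t^\ell ,
\end{equation}
with $\kappa(\ell)=0$ for $\ell\le0$. The symmetric integer matrices $\kappa(\ell)$ obey (see e.g.~\cite{Fuj})
\begin{equation}\label{eq:kappa}
\kappa_{ab}(1)=\delta_{ab},\qquad \kappa_{ab}(h-\ell)=\kappa_{ab}(\ell)\ge0\quad(0\le\ell\le h),\qquad \kappa(\ell+h)=-\kappa(\ell)\quad(\ell\ge0).
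\end{equation}
With $\eta=i\pi/h$, the scattering amplitudes are~\cite{Smat}
\begin{equation}
S_{ab}(\theta)=\prod_{\ell=1}^{h-1}\big(\beta_{\ell-1}(\theta)\beta_{\ell+1}(\theta)\big)^{\kappa_{ab}(\ell)},\qquad
\beta_u(\theta)=\frac{\sinh\frac12(\theta+u\eta)}{\sinh\frac12(\theta-u\eta)} .
\end{equation}
Thus $S_{ab}$ has no zeros in the physical strip and $S_{aa}(0)=S_{aa}(i\pi)=-1$. Its pole at $\theta=u\eta$, $1\le u\le h$, has order $\kappa_{ab}(u-1)+\kappa_{ab}(u+1)$.

\subsection{Branch-point twist field form factor bootstrap}\label{sec:axioms}

Let $F_{a_1\dots a_N}(\theta_1,\dots,\theta_N)$ be the form factor of $\T_n$ with all particles on the first sheet, divided by $\langle\T_n\rangle$. For particles on sheets $s_1\ge\dots\ge s_N$ one replaces $\theta_j$ by $\theta_j+2\pi i(s_j-1)$. The bootstrap then reduces to the following equations~\cite{CCD,CA,KL}, where $\theta_{ij}=\theta_i-\theta_j$.

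\paragraph{Monodromy}
\begin{equation}\label{eq:mono}
\begin{aligned}
F_{\dots ab\dots}(\dots,\theta_j,\theta_{j+1},\dots)&=S_{ab}(\theta_j-\theta_{j+1})\,F_{\dots ba\dots}(\dots,\theta_{j+1},\theta_j,\dots),\\
F_{a_1\dots a_N}(\theta_1+2\pi in,\theta_2,\dots,\theta_N)&=F_{a_2\dots a_Na_1}(\theta_2,\dots,\theta_N,\theta_1).
\end{aligned}
\end{equation}

\paragraph{Kinematical pole}
\begin{equation}\label{eq:kin}
\operatorname*{Res}_{\theta_{12}=i\pi}F_{ab\,a_3\dots a_N}=i\,\delta_{ab}\,F_{a_3\dots a_N}.
\end{equation}
By \eqref{eq:mono} there is then a second pole at $\theta_{12}=2\pi in-i\pi$. Its residue is that of \eqref{eq:kin} times $-\prod_{j\ge3}S_{aa_j}(\theta_{2j})$.

\paragraph{Bound state poles and higher poles}
At a simple pole of $S_{ab}$ with residue $i(\Gamma_{ab}^c)^2$, and at a double pole produced by the simple fusions $d\times c\to a$ and $d\times b\to e$, one requires respectively
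\begin{equation}\label{eq:bound}
\operatorname{Res}F_{ab\dots}=i\,\Gamma_{ab}^c\,F_{c\dots},\qquad
\operatorname{Res}F_{ab\dots}=i\,\Gamma_{dc}^a\Gamma_{db}^e\,F_{ce\dots}.
\end{equation}
The fusing angles fix the rapidities on the right. In the second equation $\operatorname{Im}\theta_a>\operatorname{Im}\theta_c\ge\operatorname{Im}\theta_e>\operatorname{Im}\theta_b$. We take all $\Gamma$ positive. In general, a pole of $S_{ab}$ of order $2q$ allows a pole of $F$ of order $q$. One of order $2q+1$ allows order $q+1$ in the direct channel and $q$ in the crossed channel~\cite{DM}.

\paragraph{Clustering}
For any splitting of the particles into two groups~\cite{DSC,CA},
\begin{equation}\label{eq:cluster}
\lim_{\Lambda\to+\infty}F_{\mathbf a'\mathbf a''}(\boldsymbol\theta'+\Lambda,\boldsymbol\theta'')=F_{\mathbf a'}(\boldsymbol\theta')\,F_{\mathbf a''}(\boldsymbol\theta'').
\end{equation}

\section{Solution of the twist field bootstrap}\label{sec:solution}

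From now on we use
\begin{equation}
t=e^{\eta/n},\qquad x_j=e^{\theta_j/n},\qquad [k]=2\sin\frac{\pi k}{2nh},\qquad D_u(\theta)=2\cosh\frac{u\eta}{n}-2\cosh\frac{\theta}{n}.
\end{equation}
We write $D=D_1$ and note that $D_{u}(k\eta)=[k+u][k-u]$.

\subsection{Minimal form factors}

Let $K(s)=2\cosh(s/h)\,C(e^{-s/h})^{-1}$. For $0<\operatorname{Im}\theta<2\pi n$ set
\begin{equation}\label{eq:R}
R_{ab}(\theta)=4^{C^{-1}_{ab}}\exp\int_0^\infty\frac{ds}{s}\,
\frac{2C^{-1}_{ab}-K_{ab}(s)\cosh\big(s(n+i\theta/\pi)\big)}{\sinh ns}.
\end{equation}
By \eqref{eq:kappa}, $K=\frac12\sum_{\ell=1}^{h-1}\kappa(\ell)(k_{\ell-1}+k_{\ell+1})$ with $k_u(s)=\cosh\big((\frac uh-\frac12)s\big)/\cosh\frac s2$. Hence $R_{ab}$ is a positive multiple of the standard minimal form factor of~\cite{CCD,CA,KL}. It is meromorphic and satisfies
\begin{equation}\label{eq:Rmono}
R_{ab}(\theta)=S_{ab}(\theta)R_{ab}(-\theta)=R_{ab}(2\pi in-\theta).
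\end{equation}
It is positive for $\theta=iy$ with $0<y<2\pi n$, and also at $y=0$ if $a\ne b$. It has no poles for $-\pi<\operatorname{Im}\theta\le2\pi n$.

The elementary integral
\begin{equation}\label{eq:elem}
\exp\int_0^\infty\frac{ds}{s}\,\frac{1-\cosh\big(s(n+i\theta/\pi)\big)}{\sinh ns}=-i\sinh\frac{\theta}{2n}
\end{equation}
gives three further properties. First, $R_{aa}(\theta)\simeq-i\nu_a^2\theta$ near $\theta=0$, where $\nu_a>0$ and
\begin{equation}\label{eq:nu}
\nu_a^2=\frac{4^{C^{-1}_{aa}}}{2n}\exp\int_0^\infty\frac{ds}{s}\,\frac{2C^{-1}_{aa}-1-(K_{aa}(s)-1)\cosh ns}{\sinh ns}.
\end{equation}
Second, the identity $(2\cosh(s/h)-\mathcal I)K(s)=2\cosh(s/h)$ gives
\begin{equation}\label{eq:shift}
\frac{R_{ab}(\theta+\eta)R_{ab}(\theta-\eta)}{\prod_cR_{cb}(\theta)^{\mathcal I_{ac}}}=D(\theta)^{\delta_{ab}} .
\end{equation}
Third, divide \eqref{eq:R} by the power $2C^{-1}_{ab}=K_{ab}(0)$ of \eqref{eq:elem} and apply the Riemann--Lebesgue lemma. This gives
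\begin{equation}\label{eq:Rasy}
R_{ab}(\theta)\simeq\exp\big(C^{-1}_{ab}(\theta/n-i\pi)\big),\qquad\operatorname{Re}\theta\to+\infty,
\end{equation}
inside the strip, and \eqref{eq:shift} extends it to real $\theta$.

It is convenient to write \eqref{eq:shift} in a bilinear form. A \emph{configuration} is a formal integer combination $X=\sum_in_i\,(a_i,\theta_i)$ of particles. We record it as the vector $X_a=\sum_{i:\,a_i=a}n_ix_i$. Multiplication by $t$ shifts rapidities by $\eta$, so $C(t)$ acts on configurations. We write $XY^*=\sum_aX_aY_a^*$, where the star inverts $t$ and all $x_i$. For $Y=\sum_jn'_j\,(b_j,\theta'_j)$ put
\[
R(X,Y)=\prod_{i,j}R_{a_ib_j}(\theta_i-\theta_j')^{n_in_j'},\qquad
D(X,Y)=\prod_{i,j:\ a_i=b_j}D(\theta_i-\theta_j')^{n_in_j'} .
\]
Then \eqref{eq:shift} reads
\begin{equation}\label{eq:bil}
R(C(t)X,Y)=R(X,C(t)Y)=D(X,Y).
\end{equation}
A configuration $C(t)X$ therefore scatters trivially with every particle, by \eqref{eq:Rmono}. By the mass relation, it also has vanishing momenta $P^\pm=\sum_in_im_{a_i}e^{\pm\theta_i}$.

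\subsection{The formula for all form factors}

Let $w_a$ be the number of particles of species $a$, and let $v=C^{-1}w$. In $E_8$ the vector $v$ is always integral. In $E_7$ it is integral exactly when the state is even, and we set $F=0$ otherwise. Introduce $v_a$ variables $z_{ar}$ at each node and put $\phi(y)=(1-ty)(1-t/y)$. Define
\begin{equation}\label{eq:integral}
\langle f\rangle=t^{v\cdot w/2}\oint\prod_a\Big(\frac1{v_a!}\prod_{r=1}^{v_a}\frac{dz_{ar}}{2\pi iz_{ar}}\Big)
\frac{f\,\prod_a\prod_{r\ne s}(1-z_{ar}/z_{as})\prod_{r,s}(1-t^2z_{ar}/z_{as})}
{\prod_{\text{edges }ab}\prod_{r,s}\phi(z_{ar}/z_{bs})\ \prod_{j=1}^N\prod_r\phi(z_{a_jr}/x_j)} .
\end{equation}
The contours are unit circles, with $|x_j|=1$ and $|t|<1$. We will see that $H_{a_1\dots a_N}=\langle1\rangle$ is a rational function of $t$ and the $x_j$ which can be evaluated at $t=e^{\eta/n}$ for all $n\ge1$.

\paragraph{Main result}
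\emph{In the $E_7$ and $E_8$ theories, for every real $n>1$, the functions}
\begin{equation}\label{eq:main}
\boxed{\;F_{a_1\dots a_N}(\theta_1,\dots,\theta_N)=\Psi\cdot H_{a_1\dots a_N},\qquad
\Psi=\prod_{j}\nu_{a_j}\prod_{i<j}R_{a_ia_j}(\theta_{ij})\;}
\end{equation}
\emph{satisfy all the requirements of Section~\ref{sec:axioms}, with $F=1$ for $N=0$.}

\medskip
The next two subsections contain the proof.

\subsection{Quiver varieties}\label{sec:quiver}

Place vector spaces $V_a$ and $W_a$ of dimensions $v_a$ and $w_a$ at the nodes. Consider linear maps $B$ in both directions between the spaces $V$ at adjacent nodes, together with $\mathsf i:W_a\to V_a$ and $\mathsf j:V_a\to W_a$. Impose the moment map equations $\mu=\sum\pm BB+\mathsf{ij}=0$. Nakajima's affine variety $\M_0(v,w)$ is the quotient of $\mu^{-1}(0)$ by $\prod_aGL(V_a)$. The quotient of the stable locus is a smooth symplectic variety $\M(v,w)$, with a projective map $\pi:\M\to\M_0$~\cite{Nak98,Nak01}.

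A torus $\mathbb T$ with coordinates $(t,x_1,\dots,x_N)$ acts on both. The $x_j$ act on $W$ and $t$ scales all the maps. In geometric statements $t$ is generic. The character of $W$ is the configuration of the $N$ particles, and the cotangent bundle has class
\begin{equation}\label{eq:tangent}
t\,\big(WV^*+VW^*-(C(t)V)V^*\big).
\end{equation}
The symplectic form pairs a weight $y$ with $t^2/y$. We use four known facts.

\begin{enumerate}
\item[(Q1)] If $v=C^{-1}w$, the regular stratum $\M_0^{\rm reg}(v,w)$ of free closed orbits is non-empty~\cite[\S10]{Nak98}. Then $\mu^{-1}(0)$ is a reduced complete intersection, $\M_0$ is normal~\cite{CB}, and $\pi$ is a resolution. By the Koszul resolution and the Weyl integration formula, $t^{-v\cdot w/2}H$ is the Hilbert series of $\M_0$. By Grauert--Riemenschneider vanishing it equals the equivariant Euler characteristic $\chi(\M,\Oc)$.

\item[(Q2)] The preprojective algebra has $\kappa_{ab}(\ell)$ independent paths of length $\ell-1$ between $a$ and $b$ for $1\le\ell\le h-1$, and none longer. The entries of the corresponding products $\mathsf jB\cdots B\mathsf i$ vanish simultaneously only at the origin of $\M_0$~\cite{Lus,Fuj}. So $\C[\M_0]$ is a finite module over the ring they generate. Consequently the character of any finite equivariant $\C[\M_0]$-module is a Laurent polynomial divided by
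\begin{equation}\label{eq:den}
\prod_{i,j=1}^N\prod_{\ell=1}^{h-1}\big(1-t^{\ell+1}x_i/x_j\big)^{\kappa_{a_ia_j}(\ell)} .
\end{equation}

\item[(Q3)] For two particles $a,b$, $2\le u\le h$ and $v$ large, the fixed locus in $\M_0$ of the subtorus $x_1=t^ux_2$ is an affine space of dimension $\kappa_{ab}(u-1)$. Its coordinates have weight $t^ux_2/x_1$ (\cite{KS} and \cite[\S1.4]{Fuj}).

\item[(Q4)] $\M_0(v,w)$ is the union of the strata $\M_0^{\rm reg}(v^0,w)$ with $v^0\le v$. Near a point $y$ of such a stratum, $\pi$ is analytically isomorphic to the product of the stratum with the map $\pi$ of $\M(v-v^0,w-Cv^0)$ near the origin. The isomorphism is equivariant for a torus fixing $y$, and the new framing has character $W-C(t)V^0$ (\cite[Thm.~3.3.2]{Nak01} and \cite[Thm.~2.5.1]{MO}).
\end{enumerate}

We also use the localization theorem~\cite{Tho}. For a subtorus $A\subset\mathbb T$ it gives $\chi(\M,\Oc)=\chi(\M^A,1/\lambda_{-1}\mathsf N)$, where $\mathsf N$ is the conormal bundle of the fixed locus and $\lambda_{-1}=\sum_k(-1)^k\wedge^k$. The inverse requires only denominators that do not vanish identically on $A$.

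\subsection{Proof of the form factor equations}

\paragraph{Monodromy and location of the poles}
By (Q1) and (Q2), $H$ is rational with denominator \eqref{eq:den}. The factors with $i=j$ do not vanish at $t=e^{\eta/n}$ for $n\ge1$. The function $H$ depends only on ratios of the $x_j$ and is symmetric in the pairs $(a_j,x_j)$. So \eqref{eq:mono} follows from \eqref{eq:Rmono}. For $0\le\operatorname{Im}\theta_{ij}\le2\pi n$, the only poles of $F$ lie at $u\eta$ and $2\pi in-u\eta$ with $2\le u\le h$. Their order is at most $\kappa_{a_ia_j}(u-1)$.

\paragraph{The general residue}
Fix $a$, $b$ and $2\le u\le h$ with $p=\kappa_{ab}(u-1)>0$. Put $p'=\kappa_{ab}(u+1)$ and $\delta=\theta_{12}-u\eta$. Let $W'=(a,\theta_1)+(b,\theta_2)$, and let $W''$ denote the other particles.

Appendix~\ref{app:res} constructs configurations $V^0$ and $W^\perp$ with non-negative multiplicities. Their rapidities are of the form $\theta_2+r\eta$ with integers $0<r<u$, and they depend neither on $W''$ nor on $n$. At $\delta=0$ they satisfy
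\begin{gather}
W'=W^\perp+C(t)V^0,\label{eq:A1}\\
W^\perp V^{0*}+V^0W'^*=\sum_{k=0}^{u-2}N_k\,(t^{k+1}+t^{-k-1}),\qquad N_k\ge0,\quad N_0=p,\label{eq:A2}\\
\lim_{\delta\to0}\delta^pH_{W'+W''}=\frac{i^p\,H_{W^\perp+W''}}{E\,D(V^0,W'')},\qquad
E=\Big(\frac{[2]}{n}\Big)^p\prod_{k>0}\big([k][k+2]\big)^{N_k}>0 .\label{eq:A3}
\end{gather}
By \eqref{eq:bil}, $R(W',W'')=R(W^\perp,W'')D(V^0,W'')$. The last factor cancels the denominator $D(V^0,W'')$ in \eqref{eq:A3}. Order the particles $c_1,\dots,c_M$ of $W^\perp$ by decreasing imaginary rapidity. Then
\begin{equation}\label{eq:res}
\lim_{\delta\to0}\delta^pF_{ab\dots}=i^p\,G\,F_{c_1\dots c_M\dots},\qquad
G=\frac{\nu_a\nu_bR_{ab}(u\eta)}{E\,\Psi(W^\perp)},
\end{equation}
provided $\Psi(W^\perp)\neq0$, which we check below.

To find $W^\perp$ and $G$, pair $W'$ with a copy $W'_\eps$ whose rapidities are increased by $\eps$. Using \eqref{eq:bil} twice,
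\[
R(W',W'_\eps)=R(W^\perp,W^\perp_\eps)\,D(W^\perp,V^0_\eps)\,D(V^0,W'_\eps).
\]
By \eqref{eq:A2}, the factors $D$ have arguments $\pm(k+1)\eta-\eps$, each $N_k$ times. We have $D(\pm(k+1)\eta)=[k][k+2]$ and $D(\pm\eta-\eps)\simeq\pm i\eps[2]/n$, so their product behaves as $E^2\eps^{2p}$. On the left we use $R_{aa}(-\eps)\simeq i\nu_a^2\eps$ and \eqref{eq:Rmono}. This gives
\begin{equation}\label{eq:self}
-\eps^2\,\frac{\nu_a^2\nu_b^2R_{ab}(u\eta)^2}{S_{ab}(u\eta+\eps)}\simeq E^2\eps^{2p}\,R(W^\perp,W^\perp_\eps).
\end{equation}
Hence $R(W^\perp,W^\perp_\eps)$ has a zero of order $2+p'-p$ at $\eps=0$.

None of the factors of $R(W^\perp,W^\perp_\eps)$ has a pole there. Each particle paired with itself gives a simple zero, and two identical particles at equal rapidity would give a zero of order four. If $u<h$, then $W'$ has non-zero momentum, so $W^\perp$ is not empty and $p'\ge p-1$. Crossing, $u\to h-u$, exchanges $p$ and $p'$, so also $p'\le p+1$. If $u=h$, then $p=1$ and $p'=-1$. In all cases the order is at most three. The particles of $W^\perp$ are therefore distinct, so $\Psi(W^\perp)>0$ and $G>0$. Evaluating $R(W^\perp,W^\perp_\eps)$ in the same way as the left side of \eqref{eq:self}, we find
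\begin{equation}\label{eq:G}
G^2=-\lim_{\eps\to0}\frac{\eps^{2p-2}\,(i\eps)^M\,S_{ab}(u\eta+\eps)}{\prod_{i<j}S_{c_ic_j}(\theta_{c_i}-\theta_{c_j}+\eps)} .
\end{equation}
In particular, $G$ does not depend on $n$. Equations \eqref{eq:res} and \eqref{eq:G} give the leading coefficient at every pole, of any order.

\paragraph{Kinematical pole}
For $u=h$ we have $a=b$ and $2+p'-p=0$, so $M=0$. Then $G^2=-S_{aa}(i\pi)=1$, which proves \eqref{eq:kin}.

\paragraph{Bound state poles}
If $p'=p-1$, the order is one, so $W^\perp$ is a single particle $c$. By \eqref{eq:A1} it carries the momentum of $a$ and $b$, which fixes its species and rapidity. Moreover $G^2=-i\lim\eps^{2p-1}S_{ab}(u\eta+\eps)$ is positive. These are therefore the direct-channel poles, and the poles with $p'=p+1$ are their crossed images. It follows that $p$ is exactly the order allowed in Section~\ref{sec:axioms}. For $p=1$ we get $G=\Gamma_{ab}^c$, which is the first equation in \eqref{eq:bound}.

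\paragraph{Double poles}
If $p=p'=1$, the order is two. So $W^\perp$ consists of two particles whose mutual $S$-matrix is regular. We must show that they are the pair $X=(c,\theta_c)+(e,\theta_e)$ of \eqref{eq:bound}.

Apply \eqref{eq:A1} to the fusions $d\times c\to a$ and $d\times b\to e$. It shows that $X-W^\perp=C(t)Z$ for a finite configuration $Z$. It also gives $S_{ab}=S_{cb}S_{db}$ and $S_{ce}=S_{cd}S_{cb}$ at the corresponding rapidities. Eliminating $S_{cb}$,
\begin{equation}\label{eq:CT}
\frac{S_{ab}(u\eta+\eps)}{S_{ce}(\theta_{ce}+\eps)}=S_{dc}(\theta_{dc}-\eps)S_{db}(\theta_{db}+\eps)\simeq\frac{(\Gamma_{dc}^a\Gamma_{db}^e)^2}{\eps^2},
\end{equation}
so $S_{ce}$ is regular at $\theta_{ce}$ as well. Label a particle at rapidity $\theta_2+r\eta$ by $(f,r)$. Regularity implies $\kappa_{fg}(r-r'-1)=0$ whenever $(f,r)$ and $(g,r')$ both lie in $X$ or both lie in $W^\perp$.

Suppose $X\ne W^\perp$. Cancel common members and let $(f,r)$ be a remaining member with the largest $r$. By symmetry we may assume that it lies in $X$. Comparing highest powers in $X-W^\perp=C(t)Z$ shows that $(f,r-1)$ has positive multiplicity in $Z$. But the expansion of $C(t)^{-1}$ gives this multiplicity as
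\[
\sum_{(g,r')\in X}\kappa_{fg}(r-1-r')-\sum_{(g,r')\in W^\perp}\kappa_{fg}(r-1-r')\le0 .
\]
This is a contradiction, so $W^\perp=X$. Then \eqref{eq:G} and \eqref{eq:CT} give $G=\Gamma_{dc}^a\Gamma_{db}^e$, which is the second equation in \eqref{eq:bound}.

\paragraph{Clustering}
If the whole state is odd, both sides of \eqref{eq:cluster} vanish. Otherwise let $W'$ and $W''$ now be the two groups, and localize with respect to the circle that multiplies $W'$ by $\xi=e^{\Lambda/n}$. Its fixed locus is the disjoint union of the varieties $\M(v',w')\times\M(v'',w'')$ with $v'+v''=v$~\cite{MO}. By \eqref{eq:tangent} the conormal bundle is $tL+tL^*$, where
\[
L=W'V''^*+V'W''^*-(C(t)V')V''^*,\qquad
\operatorname{rank}L=w'\cdot C^{-1}w''+\gamma\cdot C^{-1}\gamma
\]
and $\gamma=w'-Cv'$. With the prefactor of $H$ included, each Chern root $y$ of $L$ contributes $(t+t^{-1}-y-y^{-1})^{-1}$, which is $-y^{-1}(1+O(\xi^{-1}))$. A component therefore contributes $O(\xi^{-\operatorname{rank}L})$.

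For $\gamma\ne0$ one has $\gamma\cdot C^{-1}\gamma\ge3/2$, because the minimal norm of the weight lattice is $3/2$ in $E_7$ and $2$ in $E_8$. The component $\gamma=0$ exists exactly when both groups are even. On it the determinants of $V'$ and $V''$ cancel in $\det L$. What remains is the constant $\Pi=\prod(x_i/x_j)^{C^{-1}_{a_ia_j}}$, with $i$ in the first group and $j$ in the second. Thus
\begin{equation}\label{eq:Hasy}
\Pi\,H_{W'+W''}=
\begin{cases}
(-1)^{w'\cdot C^{-1}w''}H_{W'}H_{W''}+O(\xi^{-1}),&\text{both groups even},\\
O(\xi^{-3/2}),&\text{both groups odd}.
\end{cases}
\end{equation}
This concerns the Laurent expansion at $\xi=\infty$ of a rational function with denominator \eqref{eq:den}. It can therefore be evaluated, and differentiated in $n$, at $t=e^{\eta/n}$. By \eqref{eq:Rasy}, $R(W',W'')\simeq e^{-i\pi w'\cdot C^{-1}w''}\,\Pi$. This gives \eqref{eq:cluster} and completes the proof.

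\subsection{The limit $n\to1$ and the stress tensor}\label{sec:n1}

Let $V_b=\sum_rz_{br}$. Appendix~\ref{app:ward} proves the identity
\begin{equation}\label{eq:ward}
\sum_bC_{ab}(t)\,\langle V_b\rangle=W_a\,H .
\end{equation}
Contracting it with the masses gives
\begin{equation}\label{eq:ward2}
\Big(\sum_jm_{a_j}x_j\Big)H=\Big(2\cos\frac{\pi}{nh}-2\cos\frac\pi h\Big)\sum_bm_b\langle V_b\rangle .
\end{equation}
Up to a power of $t$, $\langle V_b\rangle$ is the character of a module of covariants, which is finite over $\C[\M_0]$. By (Q2) it is regular at $n=1$ for generic rapidities. Hence $H$ vanishes at $n=1$ for every $N\ge1$, and $\T_1$ is the identity.

The first-order term of a twist field in $n-1$ is expected to be the modular Hamiltonian, an integral of the stress tensor (see e.g.~\cite{HMS}). This motivates the definition, for $N\ge1$,
\begin{equation}\label{eq:theta}
F^\Theta_{a_1\dots a_N}=-P^+P^-\,\partial_nF_{a_1\dots a_N}\Big|_{n=1}
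=-\frac{2\pi}{h}\sin\frac\pi h\;P^-\,\Psi\sum_bm_b\langle V_b\rangle\Big|_{n=1},
\end{equation}
where the second form follows from \eqref{eq:ward2}. We check that \eqref{eq:theta} meets the conditions imposed on the trace $\Theta$ of the stress tensor in~\cite{DM,AMV}.

The monodromy equations with $n=1$ hold because $F^\Theta/\Psi$ is rational and symmetric. The equations \eqref{eq:res} with $u<h$ carry over because $G$ does not depend on $n$ and fusion conserves $P^\pm$. Near $\delta=\theta_{12}-i\pi=0$ and $n=1$, the two kinematical poles give
\[
F_{aa\,a_3\dots a_N}=iF_{a_3\dots a_N}\left(\frac1\delta-\frac{\prod_{j\ge3}S_{aa_j}(\theta_{2j})}{\delta-2\pi i(n-1)}\right)+\text{terms analytic in $\delta$ and $n$}.
\]
For $N>2$ the prefactor vanishes at $n=1$. So $F^\Theta$ has a simple pole with the usual residue $i\big(1-\prod_jS_{aa_j}(\theta_{2j})\big)F^\Theta_{a_3\dots a_N}$. For $N=2$ the singular part of $\partial_nF$ at $n=1$ is $2\pi/\delta^2$, while $P^+P^-\simeq-m_a^2\delta^2$. This yields the normalization $F^\Theta_{aa}(i\pi)=2\pi m_a^2$.

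The factor $P^+P^-$ required by energy-momentum conservation is explicit. Finally, $H_{W'}H_{W''}$ has a double zero at $n=1$, so \eqref{eq:Hasy} shows that $F^\Theta$ stays bounded when any group of rapidities is sent to infinity.

In $E_7$ the field $\Theta$ is proportional to the energy density, and in $E_8$ to the magnetization.

\section{Explicit $E_7$ form factors and quench dynamics}\label{sec:E7}

\subsection{One- and two-particle form factors}

Low form factors are obtained most quickly from the residues. Write
\[
H_{ab}=\Nc_{ab}(\theta)\Big/\prod_{u=2}^hD_u(\theta)^{\kappa_{ab}(u-1)} .
\]
The integral \eqref{eq:integral} for $H$ is invariant under inversion of all $z_{ar}$ and $x_j$, so $\Nc_{ab}$ is a polynomial in $\cosh(\theta/n)$. By \eqref{eq:kappa} the denominator has degree $2C^{-1}_{ab}$. For two odd particles, \eqref{eq:Hasy} then gives $\deg\Nc_{ab}\le C^{-1}_{ab}-3/2$. We need three cases:
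\begin{center}
\begin{tabular}{c|l|l|c}
$ab$ & poles $u$ & fusions used & $\deg\Nc_{ab}$\\ \hline
$11$ & $2,10,18$ & $u=10\to2$,\ \ $u=2\to4$ & $0$\\
$13$ & $6,10,14$ & $u=14\to2$,\ \ $u=6\to5$ & $0$\\
$16$ & $4,8,10,12,16$ & $u=16\to4$,\ \ $u=12\to5$,\ \ $u=4\to7$ & $\le1$
\end{tabular}
\end{center}

By \eqref{eq:A1}, the left side of \eqref{eq:A2} equals $(C(t)^{-1}W')W'^*-(C(t)^{-1}W^\perp)W^{\perp*}$. If $M\le1$, its negative powers come only from $t^{-u}C(t)^{-1}_{ab}$, so $N_k=\kappa_{ab}(u-1-k)$. At a simple fusion $a\times b\to c$, eq.~\eqref{eq:A3} therefore becomes
\begin{equation}\label{eq:simple}
\lim_{\theta\to u\eta}D_u(\theta)H_{ab}=\frac{[2u]\,H_c}{[2]\prod_{\ell<u-1}\big([u-1-\ell][u+1-\ell]\big)^{\kappa_{ab}(\ell)}} .
\end{equation}
The same holds at the kinematical pole with $H_c$ replaced by $1$.

The pole $u=18$ of $H_{11}$ and the pole $u=14$ of $H_{13}$ give
\begin{equation}
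\Nc_{11}=\frac{[20][28][36]}{[2][10][18]},\qquad \Nc_{13}=\frac{[20][24][28]}{[2][6][10]}\,H_2 .
\end{equation}
Their other listed poles determine $H_2$, $H_4$ and $H_5$. For the pair $16$, eq.~\eqref{eq:simple} gives
\begin{gather*}
\Nc_{16}(16\eta)=\frac{[20][24][26][28][32]}{[2][6][8][10][14]}H_4,\qquad
\Nc_{16}(12\eta)=-\frac{[16][20][22][24][28]}{[2][6][10]}H_5,\\
\Nc_{16}(4\eta)=\frac{[4][6][8]^2[12]^2[14][16][20]}{[2]}H_7 .
\end{gather*}
Since $\Nc_{16}$ is linear in $\cosh(\theta/n)$, these values are related by
\[
[4][28]\,\Nc_{16}(4\eta)=[12][20]\,\Nc_{16}(12\eta)-[8][16]\,\Nc_{16}(16\eta).
\]
The one-particle form factors are thus $F_a=\nu_aH_a$, with $\nu_a$ given by \eqref{eq:nu}, $[k]=2\sin\frac{\pi k}{36n}$ and
\begin{equation}\label{eq:oneparticle}
\begin{gathered}
H_2=-\frac{[36]}{[8][12][18]},\qquad
H_4=-\frac{[28]\,H_2}{[4][10][16]},\qquad
H_5=-\frac{[24]\,H_4}{[6][8][12]},\\
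H_7=\frac{[24]\,H_4}{\big([4][6][8][12]\big)^2[10][14]}\left(\frac{[20][22][24]}{[6][8]}-\frac{[26][32]}{[14]}\right).
\end{gathered}
\end{equation}
The von Neumann coefficients $g_a=\lim_{n\to1}F_a/(1-n)$ follow by replacing $[36]$ with $-2\pi$ and setting $n=1$ in the other factors. By \eqref{eq:theta}, $g_a=F^\Theta_a/m_a^2$.

\subsection{Comparison with the numerical solution}

The polynomials $Q_{ab}=A_{ab}+B_{ab}\cosh(\theta/n)+\dots$ of~\cite{KL} are proportional to our $\Nc_{ab}$. That work found two solutions of the two-particle equations. The $\Delta$-theorem assigned the one with $B_{11}=0$, within numerical accuracy, to $\T_n$, and the other to a composite twist field. Since $\Nc_{11}$ is constant, \eqref{eq:main} extends the former.

Ratios give a test that involves no integrals. From \eqref{eq:simple} and \eqref{eq:oneparticle},
\[
\frac{Q_{22}(2\eta)}{Q_{22}(i\pi)}=\frac{[10][14][24][28]}{[8][12][26][30]} .
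\]
For $n=1,2,3,4$ this equals $1.8794$, $1.3177$, $1.2809$ and $1.2697$. The coefficients tabulated in~\cite{KL} give the same digits. The corresponding ratio for $Q_{33}$ tests $H_7$. At $n=2$ it equals $4.7699$, both from \eqref{eq:oneparticle} and from the tabulated $A_{33}$, $B_{33}$ and $C_{33}$.

Our degree bound requires the coefficients $B_{11}$, $B_{13}$ and $D_{33}$ of~\cite{KL} to vanish for all $n$, as they do in its $n=4$ column. Some other entries disagree with our solution. At $n=2$, $B_{13}$ and $D_{33}$ are printed as numbers of order one, apparently with a power of ten missing. At $n=3$, the entries for $F_5$, $F_7$, $Q_{13}$, $Q_{24}$ and $Q_{33}$ repeat those listed for the composite field. The $O(n-1)$ values given for $B_{11}$ and $D_{33}$ are of the same order as terms neglected in that expansion.

\subsection{Entropies after a small mass quench}

Consider a quench $\lambda\to\lambda+\delta_\lambda$ of the thermal coupling. The one-particle approximation to the half-line entropies at first order in $\delta_\lambda$ was derived in~\cite{CLSV,KL}. In~\cite{KL} the amplitude of the oscillations was fitted. It can be fixed by the standard relation $\Theta=4\pi(1-\Delta_\epsilon)\lambda\epsilon$, with $\Delta_\epsilon=1/10$, together with $F_a^\Theta=m_a^2g_a$. Within the same approximation, at time $\tau$,
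\begin{equation}
(1-n)\big(S_n(\tau)-S_n(0)\big)\approx\frac{10}{9}\frac{\delta_\lambda}{\lambda}
\left(\frac{7}{240}\Big(n-\frac1n\Big)+\frac{n}{2\pi}\sum_{a=2,4,5,7}g_aF_a\cos m_a\tau\right).
\end{equation}
By \eqref{eq:nu} and \eqref{eq:oneparticle}, every coefficient is now an explicit function of $n$.

\section{Outlook}

We have shown that the twist field bootstrap of the $E_7$ and $E_8$ theories is solved by Hilbert series of quiver varieties with $w=Cv$. The poles come from the generators of the coordinate ring, the residues from transversal slices, and clustering from torus fixed loci.

Several questions remain. We treated only the paramagnetic phase of $E_7$, and the kink structure of the ferromagnetic phase has still to be included. The argument of Appendix~\ref{app:res} preserves the weight $w-Cv$, so varieties of non-zero weight are natural candidates for composite twist fields. The construction also makes sense for the other simply-laced diagrams, where charge conjugation must in general be tracked. Finally, we have not studied the convergence of the form factor series. With all terms available, one can try to sum the $\Delta$-theorem exactly, which would confirm the identification of the operator independently.

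\appendix

\section{Residues of the Hilbert series}\label{app:res}

We prove \eqref{eq:A1}--\eqref{eq:A3}. Let $\zeta=t^ux_2/x_1$, and let $A\subset\mathbb T$ be the subtorus $\zeta=1$.

\paragraph{Choice of the stratum}
The parameters $x_3,\dots,x_N$ are generic on $A$. So for $v$ large, $\M_0^A$ is the affine space $\C^p$ of (Q3). It meets finitely many strata. Choose $y\neq0$ in the one whose intersection with $\C^p$ is open and dense, and call this stratum $\M_0^{\rm reg}(v^0,w)$.

Let $V^0$ be the $A$-character of the space $V$ at $y$. The maps $\mathsf i$ and $\mathsf j$ of the spectators vanish at $y$, so $V^0$ does not depend on them. Define $W^\perp$ by \eqref{eq:A1}. By (Q4), $W^\perp+W''$ is the framing of the slice, so $W^\perp$ has non-negative multiplicities.

For $v=C^{-1}w$ we have $v-v^0=C^{-1}(w^\perp+w'')\ge0$. This $v$ is therefore large enough. The slice $\M^\perp=\M(v-v^0,w^\perp+w'')$ is exactly the variety that defines $H_{W^\perp+W''}$.

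\paragraph{Weights}
The space $V$ at $y$ is generated from $W'$ by $\mathsf i$ and $B$, so its weights have the form $x_2t^r$. The highest power in $C(t)V^0=W'-W^\perp$ has a positive coefficient, so it must be the term $(a,\theta_1)$ of $W'$. Likewise the lowest power is the term $(b,\theta_2)$. Hence $V^0$ and $W^\perp$ are supported on $0<r<u$.

By \eqref{eq:tangent}, the cotangent space of the stratum at $y$ has character
\[
T^0+t\,(V^0W''^*+W''V^{0*}),\qquad T^0=t\,(W^\perp V^{0*}+V^0W'^*).
\]
The Dynkin diagram is bipartite, and $p>0$ requires a path of length $u-2$ from $a$ to $b$. So $T^0$ contains only even powers of $t$. The symplectic form pairs $t^{-k}$ with $t^{k+2}$, and the supports give $k\le u-2$. The $A$-invariant part is the cotangent space of the fixed locus of the stratum, which is open in $\C^p$. Thus $N_0=p$, which proves \eqref{eq:A2}.

\paragraph{The fibre}
Take $A$-fixed points in (Q4). The stratum already accounts for all $p$ dimensions of $\M_0^A$, so $(\M_0^\perp)^A$ has dimension zero at the origin. It is a cone, and hence a point. Therefore $\Phi=(\M^\perp)^A$ is compact, and near $y$ the map $\M^A\to\C^p$ is a product with fibre $\Phi$. Along this fibre, the conormal bundle $\mathsf N$ of $\M^A$ is the sum of two parts. One is the conormal bundle of $\Phi$ in $\M^\perp$. The other is the non-invariant part of the cotangent space of the stratum.

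\paragraph{Localization}
Push $1/\lambda_{-1}\mathsf N$ forward along the proper map $\M^A\to\C^p$. The equivariant $K$-theory of $\C^p$ is free of rank one. So the result is $\rho\,[\Oc]$, with $\rho$ a rational function on $\mathbb T$ that is regular at the generic point of $A$. Hence
\[
\chi(\M,\Oc)=\rho/(1-\zeta)^p .
\]
Restrict the pushforward to the $A$-fixed point $y$, and then use localization on $\M^\perp$. This gives
\[
\rho|_A=\chi\big(\Phi,1/\lambda_{-1}\mathsf N\big)=\frac{\chi(\M^\perp,\Oc)}{\prod_\omega(1-\omega)},
\]
where $\omega$ runs over the non-trivial weights of the cotangent space of the stratum.

The prefactors of $H_{W'+W''}$ and $H_{W^\perp+W''}$ differ by one power of $t$ for each symplectic pair of weights of the stratum. With this power included, the pairs contribute as follows:
\begin{itemize}
\item the pairs involving spectators give $1/D(V^0,W'')$;
\item a pair $(t^{-k},t^{k+2})$ with $k>0$ gives $1/([k][k+2])$;
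\item each of the $p$ pairs $(1,t^2)$ gives $t/(1-t^2)=i/[2]$.
\end{itemize}
So far $t$ was generic. For $t=e^{\eta/n}$ with $n>1$, no other factor of \eqref{eq:den} vanishes identically at $\zeta=1$, so the identity specializes. The same is true at $n=1$ if $u<h$. Since $1-\zeta\simeq\delta/n$, we obtain \eqref{eq:A3}.

\section{Proof of the identity \eqref{eq:ward}}\label{app:ward}

Fix a node $a$ and put $r=v_a$. Let $y_1,y_2,\dots$ be the $x_j$ with $a_j=a$ together with the integration variables at the adjacent nodes. Because $w=Cv$, there are exactly $2r$ of them. We must show that $\langle U\rangle=0$, where
\[
U=W_a-\sum_bC_{ab}(t)V_b=\sum_{j=1}^{2r}y_j-(t+t^{-1})\sum_{s=1}^rz_{as} .
\]
We show that the integral over the $z_{as}$ alone vanishes for distinct $y_j$ on the unit circle.

The integrand is regular at $z_{as}=0$. The poles inside the contours lie at $z_{as}=ty_i$, and the factors $1-z_{as}/z_{as'}$ prevent two variables from taking the same pole. With $q=t^2$, the integral is therefore proportional to
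\[
\sum_{\substack{J\subset\{1,\dots,2r\}\\|J|=r}}
\frac{\sum_{j\notin J}y_j-q\sum_{i\in J}y_i}{\prod_{i\in J,\,j\notin J}(1-qy_i/y_j)(1-y_j/y_i)}
=\prod_jy_j^{\,r}\sum_{|J|=r}\frac{\sum_{j\notin J}y_j-q\sum_{i\in J}y_i}{\prod_{i\in J,\,j\notin J}(y_j-qy_i)(y_i-y_j)} .
\]
By Cauchy's determinant formula, the inverse of the last denominator for $J=\{1,\dots,r\}$ is a constant times
\[
\det_{1\le i,j\le r}\Big(\frac{1}{y_{r+j}-qy_i}\Big)\Big/\prod_{1\le i<j\le2r}(y_i-y_j).
\]
The sum over $J$, multiplied by this Vandermonde product, is thus proportional to the antisymmetrization over all $2r$ variables of
\[
\sum_{l=1}^r(y_{r+l}-qy_l)\prod_{i=1}^r\frac{1}{y_{r+i}-qy_i}
=\sum_{l=1}^r\prod_{i\ne l}\frac1{y_{r+i}-qy_i}.
\]
The $l$th term depends on neither $y_l$ nor $y_{r+l}$, so its antisymmetrization vanishes. This proves \eqref{eq:ward}.

\end{document}
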